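\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Blow Up for Nernst-Planck-Navier-Stokes Systems]{Finite Time Blow Up for Nernst-Planck-Navier-Stokes Systems with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\vt}{\vartheta}
\newcommand{\tu}{\tilde u}
\newcommand{\my}{\mathsf{y}}
\newcommand{\mz}{\mathsf{z}}
\newcommand{\mr}{\mathsf{r}}
\newcommand{\pY}{\mathsf{Y}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\Jo}{J^{\rm out}}
\newcommand{\Ji}{J^{\rm in}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

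\begin{document}
\begin{abstract}
We prove that ionic concentrations governed by the three dimensional Nernst-Planck equations can blow up in finite time. The coefficients are constant, and there are no reactions, fixed charges, applied voltages or external forces. The ions satisfy blocking (no-flux) boundary conditions, and the electric potential satisfies homogeneous mixed Dirichlet-Neumann conditions. The domain is a bi-Lipschitz image of a ball and is polyhedral away from one boundary point, where the singularity forms. Blow up occurs for a single self-repelling species, and for two oppositely charged species with arbitrary valences and diffusivities. It starts from smooth data, is stable under perturbations of the data, and persists under weak coupling to the Stokes or Navier-Stokes equations. The proof constructs a passive electrical circuit, made of chambers and thin channels, that charges a smaller and faster copy of itself.
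\end{abstract}
\maketitle

\section{Introduction}
The \textit{Nernst-Planck-Navier-Stokes} (NPNS) system describes ions that are carried by a viscous fluid, diffuse, and drift in the electric field that they create. In a bounded domain $\Omega\subset\mathbb R^3$, the concentrations $c_i\ge0$ and the potential $\Phi$ obey the \textit{Nernst-Planck} and Poisson equations
\begin{align}
\pa_tc_i+u\cdot\na c_i&=D_i\div(\na c_i+z_ic_i\na\Phi),\quad i=1,\dots,m,\label{np}\\
-\epsilon\D\Phi&=\rho=\sum_{i=1}^mz_ic_i,\label{pois}
\end{align}
and the velocity obeys
\be
\pa_tu+u\cdot\na u-\nu\D u+\na p=-K\rho\na\Phi,\qquad\div u=0.\label{nse}
\ee
Omitting $u\cdot\na u$ gives the \textit{Nernst-Planck-Stokes} (NPS) system. The valences $z_i$, diffusivities $D_i>0$, permittivity $\epsilon>0$, viscosity $\nu>0$ and coupling constant $K\ge0$ are all constant. Taking $K=0$ and $u(0)=0$ removes the fluid.

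The walls are impermeable, so we impose \textit{blocking} and \textit{no-slip} conditions,
\be
\pa_nc_i+z_ic_i\pa_n\Phi=0,\qquad u=0\qquad\text{on }\pa\Omega.\label{bl}
\ee
A part $\Gamma$ of the wall is a grounded conductor and the rest is an insulator:
\be
\Phi=0\ \text{ on }\Gamma,\qquad\pa_n\Phi=0\ \text{ on }\pa\Omega\setminus\Gamma.\label{mix}
\ee
These are the two extreme cases, $\tau=\infty$ and $\tau=0$, of the Robin condition $\pa_n\Phi+\tau\Phi=0$. No mass or energy enters the system.

We ask whether bounded concentrations stay bounded. In two dimensions they do in a wide range of settings, without fluid \cite{BHN,CL,GG96,GH} and with it \cite{BFS,CI}, and including nonsmooth data \cite{GH}. In three dimensions one has global weak solutions \cite{BFPR,FS}, global solutions for small data or near equilibrium \cite{AG,BHN,CILnear}, and local well-posedness in nonsmooth geometries \cite{DR}. The large data results of \cite{CILfar,GG86,GG96,Lee} concern two species or other special configurations; see also the survey in \cite{BFPR}. The general question is recorded as open in \cite{CILnear,Lee}, even without fluid.

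The role of the boundary is visible for one species with $z_1=D_1=\epsilon=1$, where
\[
\frac d{dt}\int_\Omega c_1^2+2\int_\Omega|\na c_1|^2+\int_\Omega c_1^3=-\int_{\pa\Omega}c_1^2\,\pa_n\Phi .
\]
The interior nonlinearity has a good sign, and the same is true for two opposite species. If the concentrations are prescribed on the electrodes, the boundary term is harmless \cite{CILfar,GG86}. Lee \cite{Lee} showed that a Robin condition makes it subordinate to the dissipation, and so obtained global regularity for two species with blocking conditions, in smooth domains, for NPS and conditionally for NPNS. That paper points out that the argument fails where blocking conditions meet a Dirichlet condition for $\Phi$. The combination \eqref{bl}, \eqref{mix} also arises for the ions in memristor models \cite{J}.

Our main result, Theorem \ref{main} in Section \ref{bu}, shows that this boundary term can produce a singularity. Take one cation and any number $m-1\ge0$ of anions, with arbitrary valences and diffusivities. We construct a domain $\Omega$, an electrode set $\Gamma$, a point $x_*\in\pa\Omega$ and an open set of initial data for which, if $K$ is small,
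\[
\lim_{t\uparrow T_*}\|c_1(t)\|_{L^{3/2}}=\infty\quad\text{with }T_*<\infty,\qquad c_i(x,t)\le C|x-x_*|^{-2}.
\]
We know of no earlier example of blow up of the concentrations for \eqref{np}, \eqref{pois} with constant coefficients and no external field. The singularity is nonlinear: in the same domain, a bounded charge creates a field in $L^p$ for some $p>3$, and drift-diffusion in such a field preserves boundedness.

The geometry is essential to the proof. The domain is Lipschitz in the sense that it is a bi-Lipschitz image of a ball, but it is not a Lipschitz graph at $x_*$, and $\Gamma$ consists of infinitely many squares accumulating at $x_*$. We do not settle the problem in smooth domains, or with a Dirichlet condition for $\Phi$ on the whole boundary.

The domain is a chain of similar cells, the $j$-th of size $\lambda^j$. We make a charge of order $\lambda^j$ enter the $j$-th cell in a time of order $\lambda^{2j}$. There are three obstacles.
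\begin{enumerate}
\item By the maximum principle, a single species can reach a new maximum only on $\Gamma$. There $\log c_1$ equals the electrochemical potential, so each cell must raise the electrochemical potential of some of its ions, although the free energy decreases.
\item The current must grow like $\lambda^{-j}$, so each cell must store charge slowly and release it suddenly.
\item The infinitely many smaller cells react almost instantly, and they must stay nearly empty until their turn.
\end{enumerate}
Each cell consists of six chambers joined by thin channels (Section \ref{net}). An incoming pulse fills a chamber $Z$ first and a chamber $Y$ second. The charge in $Y$ lifts the potential of the ions already in $Z$, which overcomes the first obstacle. These ions then drain into a very small grounded reservoir $R$, where their concentration becomes large. The exit from $R$ passes through a gate $G$, whose potential is half that of $Z$. As $Z$ drains this barrier falls, and at a definite moment $R$ discharges into the next cell. This overcomes the second obstacle. The closed gates leak exponentially little, which overcomes the third.

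Several ingredients come from elsewhere. The strategy of forcing blow up by a circuit that passes its energy abruptly to a smaller copy of itself is Tao's \cite{Tao}, who used it for an averaged Navier-Stokes equation. Lifting a precharged capacitor is the principle of the charge pump \cite{Di}. The flux through a channel is given by Goldman's formula \cite{Go}, known in numerical analysis as the Scharfetter-Gummel flux \cite{SG}. For the reduction of Nernst-Planck systems in thin channels see \cite{LW}.

Section \ref{prelim} defines the domain and the bounds to be propagated. Section \ref{dyn} proves these bounds for a limiting network of ordinary differential equations, and Section \ref{thin} transfers them to the domain. Section \ref{bu} controls the fluid and the anions and proves the theorem.

\section{Preliminaries}\label{prelim}
Fix $m\ge1$, valences $z_1>0>z_2,\dots,z_m$, and $D_i,\epsilon,\nu>0$. The construction uses parameters
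\[
\lambda,\quad\eta,\quad\vt,\quad\omega,\quad\delta,
\]
chosen in this order, each sufficiently small in terms of the previous ones and of $z_i,D_i$. One more parameter $\sigma=\sigma(\delta)\le\delta^2$ is fixed in Lemma \ref{poin}. Put
\[
\phi=\vt z_1\Phi,\quad c=\frac{\vt z_1^2}{\epsilon\delta}c_1,\quad b_i=\frac{\vt z_1|z_i|}{\epsilon\delta}c_i\ \ (i\ge2),\quad b=\sum_{i\ge2}b_i,\quad\tu=\frac{\vt u}{D_1},
\]
and take $D_1\delta t/\vt$ as the new time. With $d_i=D_i/D_1$ and $q_i=|z_i|/z_1$, equations \eqref{np}, \eqref{pois} become
\begin{align}
\delta\pa_tc+\tu\cdot\na c&=\div(\vt\na c+c\na\phi),\qquad-\D\phi=\delta(c-b),\label{ceq}\\
\delta\pa_tb_i+\tu\cdot\na b_i&=d_i\div(\vt\na b_i-q_ib_i\na\phi).\label{beq}
\end{align}
They are unchanged if length, time, concentration and velocity are measured in multiples of $\lambda^j$, $\lambda^{2j}$, $\lambda^{-2j}$ and $\lambda^{-j}$. We call these the \textit{units of cell $j$}. The unit of mass is then $\lambda^j$.

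\subsection{The Network}\label{net}
A cell has three \textit{grounded} nodes $P,Q,R$ and three \textit{floating} nodes $Y,Z,G$. Its seven edges $vw$ have the weights $g_{vw}$ shown here:
\[
\begin{array}{ccccccc}
Q&\overset{24}{\longleftrightarrow}&Y&&R&&\\[3pt]
\llap{$\scriptstyle e^{-3/(4\vt)}\,$}\big\updownarrow&&\big\updownarrow\rlap{$\,\scriptstyle8$}&&\big\updownarrow\rlap{$\,\scriptstyle2$}&&\\[3pt]
P&\overset{1}{\longleftrightarrow}&Z&\overset{2}{\longleftrightarrow}&G&\overset{e^{-2/(5\vt)}}{\longleftrightarrow}&P^+
\end{array}
\]
Superscripts $+$ and $-$ refer to the next and the previous cell. The edge $GP^+$ is the \textit{port} of the cell. The nodes have volumes
\[
|Y|=|Z|=1,\qquad|R|=e^{-1/\vt},\qquad|P|=|Q|=|G|=\omega ,
\]
and we call $P,Q,G$ \textit{junctions}. In cell $j\ge0$ the weights are multiplied by $\lambda^j$ and the volumes by $\lambda^{3j}$. The chain begins with a truncated cell $j=-1$, scaled in the same way, which has only the nodes $R,G$, the edge $RG$ and the port.

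Given concentrations $c_v\ge0$, with masses $n_v=|v|c_v$, the \textit{network potential} $\phi_v\ge0$ is defined by
\be
\phi_v=0\ \ (v\text{ grounded}),\qquad\sum_wg_{vw}(\phi_v-\phi_w)=n_v\ \ (v\text{ floating}).\label{npot}
\ee
This is a finite system in each cell. The network evolves by
\be
|v|\dot c_v=-\sum_wJ_{vw},\qquad J_{vw}=g_{vw}\big(\beta(\phi_v-\phi_w)c_v-\beta(\phi_w-\phi_v)c_w\big),\label{node}
\ee
where $\beta(x)=x/(1-e^{-x/\vt})$. The function $\beta$ is increasing and $1$-Lipschitz, with $\beta(0)=\vt$ and $x_+\le\beta(x)\le x_++\vt$.

We write $\my_j,\mz_j,\mr_j$ for the masses of $Y,Z,R$ in cell $j$, always in the units of that cell, with $\my_{-1}=\mz_{-1}=0$. Dropping the index, we set
\be
\pZ=\frac{4\mz+\my}{32}=\frac{\mz+8\pY}{10},\qquad\pY=\frac{4\mz+5\my}{128},\qquad\gamma=\frac25+\frac{\pZ}2=1+\frac{(\mz-4)+8(\pY-1)}{20}.\label{YZ}
\ee
Up to negligible errors, $\pZ$ and $\pY$ are the potentials of $Z$ and $Y$, and $\gamma$ is the height of the barrier at the port.

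The \textit{initial state} has $\mr_{-1}=1$ and $\mz_0=5$, and all other nodes $Y,Z,R$ are empty. Its junction values solve Kirchhoff's law $\sum_wJ_{vw}=0$, with the potentials computed from $\mz_0=5$ alone. In this state, cells $j\ge2$ are empty and $c_v\le e^{1/\vt}$ in the units of each cell.

\subsection{The Domain}
In cell $0$, replace each node $v$ by an axis-parallel cube of volume $|v|$ standing on the plane $x_3=0$. The bases of $P,Z,G,Q,Y,R$ are centered at $(0,0)$, $(2,0)$, $(4,0)$, $(0,2)$, $(2,2)$, $(4,2)$. Each cell is the image of the previous one under $x\mapsto(6,0,0)+\lambda x$, and $x_*$ is the fixed point of this map.

Replace each edge $vw$ by a straight tube that lies on the plane $x_3=0$ and joins the facing sides of the two cubes, along the line through the centers of their bases. If its length is $\ell_{vw}$, its cross section is a square of area $\delta g_{vw}\ell_{vw}$. Its two ends are its \textit{mouths}. Finally, add the \textit{film} $(0,2)^2\times(0,\sigma)$ to cell $0$, and its images to cells $j\ge1$. The film serves only to fill the loop $PZYQ$. Let $\Omega$ be the interior of the closure of the union of all cubes, tubes and films, and let $\Gamma$ be the union of the top faces of the grounded cubes.

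Let $\Sigma_j$ be the cross section of the cube $P$ of cell $j$, normal to the $x_1$ axis, at a quarter of the side from the face where the previous port enters. These sections cut $\Omega$ into pieces $\Omega_j$, $j\ge-1$, with $\Omega_j$ lying between $\Sigma_j$ and $\Sigma_{j+1}$ (and $\Sigma_{-1}=\emptyset$). We write $\Omega_{\ge j}$ for the part beyond $\Sigma_j$, and $\hat\Omega_j$ for the union of $\Omega_j$ and its neighbors. We let $S_j$ be the union of $\Sigma_j$ and the grounded faces of cell $j$.

Away from $x_*$, the domain is locally a Lipschitz polyhedron. Each $\bar\Omega_j$ is a polyhedral ball, being the region under a piecewise constant height function over a polygonal disk. Choose a piecewise linear homeomorphism of $\bar\Omega_0$ onto a frustum of a pyramid, compatible with the similarity on the two end squares. Extending it by self-similarity, and attaching $\bar\Omega_{-1}$, shows that $\bar\Omega$ is bi-Lipschitz equivalent to a pyramid, hence to a closed ball.

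\subsection{Bounded Solutions}
Let $H$ and $V$ be the closures of the divergence free test fields in $L^2$ and $H^1$, and let $A$ be the Stokes operator, defined by the Dirichlet form on $V$. Interpolation between $H\subset L^2$ and $V\subset L^6$ gives $\mathcal D(A^{3/8})\subset L^4$ (see \cite{Sohr}).

\begin{defi}
A bounded solution on $[0,T]$ is a weak solution of NPNS or NPS with \eqref{bl}, \eqref{mix} such that $0\le c_i\in C(\bar\Omega\times[0,T])\cap L^2(0,T;H^1)$, $\Phi\in L^\infty(0,T;H^1)$ and $u\in C([0,T];\mathcal D(A^{3/8}))\cap L^2(0,T;V)$.
\end{defi}

\begin{thm}\label{local}
For $0\le c_i(0)\in C(\bar\Omega)$ and $u(0)\in\mathcal D(A^{3/8})$ there is a unique bounded solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\sum_i\|c_i\|_{L^2}+\|A^{3/8}u\|_{L^2}$ is unbounded on $[0,T_*)$.
\end{thm}
\begin{proof}
This is the usual contraction argument. By Lemma \ref{ell}, $\|\na\Phi\|_{L^p}\le C\|\rho\|_{L^2}$ for some $p\in(3,4]$. By De Giorgi's estimates \cite[Ch.~III]{LSU}, applied after a bi-Lipschitz change of variables, the no-flux problem $\pa_tf=\div(\na f+F)$ with continuous data has a continuous solution, and $\|f\|_{L^\infty}\le\|f(0)\|_{L^\infty}+CT^{\kappa}\|F\|_{L^\infty_tL^p_x}$ for some $\kappa>0$. For the velocity, Duhamel's formula and the spectral theorem give
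\be
\|A^{3/8}u(t)\|_{L^2}\le\|A^{3/8}u(0)\|_{L^2}+C\int_0^t\left(\frac{K\|\rho\na\Phi\|_{L^2}}{(t-s)^{3/8}}+\frac{\|A^{3/8}u\|^2_{L^2}}{(t-s)^{7/8}}\right)ds.\label{duh}
\ee
The same bounds hold for differences, which gives existence and uniqueness for short times. Testing with the negative part of $c_i$ gives $c_i\ge0$. If the stated norms stay bounded, then Lemma \ref{moser} bounds $\|c_i\|_{L^\infty}$ and the solution continues.
\end{proof}

\subsection{The Bounds to be Propagated}
For a function $f$ on $\Omega$, $f_v$ denotes its mean over the cube $v$. In particular $c$ determines $c_v$, and hence the quantities of Section \ref{net}. The symbol $\phi_v$ is reserved for the network potential \eqref{npot}. Fix $0\le c_*\in C_c^\infty(\Omega)$, supported in the cubes, whose means form the initial state and which is at most twice its mean on each cube. We always assume
\be
\|c(0)-c_*\|_{L^\infty}\le\delta.\label{data}
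\ee
Let $s_0=0$, and let $s_{k+1}$ be the first time after $s_k$ at which $\mz_{k+1}=5$. \textit{Stage $k$} is the interval $[s_k,s_{k+1}]$, or the part of it under consideration. Let $a_j$ be the largest of $\sup_{S_j}c$ and the values $c_v$ in cell $j$, in the units of cell $j$. Put $M=e^{2/\vt}$ and $\alpha=e^{-1/(20\vt)}$, and in stage $k$ put
\[
\bar a_j=M\ \ (j\le k+1),\qquad\bar a_j=\alpha\lambda^{1.9(j-k-2)}\ \ (j\ge k+2).
\]
The following conditions at a time $t$ in stage $k$ are together called (B).
\begin{itemize}
\item[(B0)] $t-s_k\le\lambda^{2k}/4$.
\item[(B1)] $a_j\le\bar a_j$ for all $j$.
\item[(B2)] $\my_{k+1}\le1$, $\mr_{k+1}\le1$ and $\int_{s_k}^t(\my_{k+1}+\mz_{k+1})\,ds\le\lambda^{2k+2}$.
\item[(B3)] For $0\le j\le k$: $3\le\mz_j\le10$, $\pY_j\le1+\eta$ and $\mr_j\le10$.
\item[(B4)] For $0\le j<k$: $\mz_j\le4+\eta$, $\pZ_j\ge1.1$ and $\mr_j\ge\frac1{20}$. Also $\frac1{20}\le\mr_{-1}\le10$.
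\end{itemize}
The fluid and the anions are treated as perturbations. In stage $k$ we require
\be
\|\tu\|_{L^4}\le\delta^2\lambda^{-k/4},\qquad b\le\delta\lambda^{-\frac74\min\{j,k\}}\ \text{ on }\Omega_j\text{ for all }j.\tag{P}
\ee

\section{Dynamics of the Network}\label{dyn}
We need (B) for the network and for its limits under rescaling.

\begin{defi}\label{adm}
An admissible solution is a nonnegative solution of \eqref{npot}, \eqref{node} up to a time $t_+$ with the following properties.
\begin{enumerate}
\item Either it starts from the initial state, or the cells are indexed by all of $\mathbb Z$ and it is defined on $(-\infty,t_+]$ or starts from zero.
\item There are nondecreasing times $s_j\le t_+$, $j\le k$, such that $\mz_j(s_j)=5$, $\mz_{j+1}\le5$ in stage $j$, and {\rm(B)} holds in every stage, with $a_j=\max_vc_v$. We allow $k=\infty$, and then $t_+=\lim s_j$.
\item For every cell, the total mass $W$ of the later cells satisfies $\dot W=J_{GP^+}$.
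\end{enumerate}
If the cells are indexed by $\mathbb Z$, the restrictions $j\ge0$ and the separate condition on $\mr_{-1}$ are dropped from {\rm(B)}.
\end{defi}

In this section all solutions are admissible. We work in the units of one cell, omit its index, and write $\Jo=J_{GP^+}$ and $\Ji=J_{G^-P}$. Constants $C$ depend only on $\lambda$. The symbol $o(1)$ refers to $\vt\to0$ with $\lambda,\eta$ fixed, uniformly over all solutions. We write $[x]$ for any quantity between $\vt^Ce^{x/\vt}$ and $\vt^{-C}e^{x/\vt}$. We take $\omega M\le e^{-1/\vt}$.

By (B), every cell has $\my\le26$, $\mz\le10$, $\mr\le10$ and $\pZ\le1.9$. Hence $W\le50\lambda$. Solving \eqref{npot} gives $\phi_Z=\pZ$, $\phi_Y=\pY$ and $\phi_G=\pZ/2$, with errors $O(e^{-2/(5\vt)})$. In terms of $U_v=c_ve^{\phi_v/\vt}$, the flux is
\[
J_{vw}=\kappa_{vw}(U_v-U_w),\qquad\kappa_{vw}=g_{vw}\,\beta(|\phi_v-\phi_w|)\,e^{-\max\{\phi_v,\phi_w\}/\vt}.
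\]
Thus $U_R=\mr e^{1/\vt}$ and
\be
\kappa_{PZ},\kappa_{ZG}=[-\pZ],\quad\kappa_{GR}=[-\pZ/2],\quad\kappa_{PQ}=[-3/4],\quad\kappa_{QY}=[-\pY],\quad\kappa_{GP^+}=[-\gamma].\label{cond}
\ee
The nodes $Y,Z$ can fill very fast, but they empty at a bounded rate:
\be
J_{vw}\le\kappa_{vw}U_v=g_{vw}\beta(\phi_v-\phi_w)c_v\le C\quad(v=Y,Z),\qquad\text{so}\quad\dot\my,\dot\mz\ge-C.\label{emit}
\ee

\subsection{Junctions and Gates}
\begin{lemma}\label{kirch}
If $\omega$ is small, then $|\sum_wJ_{vw}|\le\vt$ at $v=G,P^+,Q^+$. Moreover,
\begin{gather}
U_G\le U_R+[\pZ/2],\qquad U_{P^+}\le U_R+[\gamma],\qquad U_{Q^+}\le U_{P^+}+[3/4],\label{lev}\\
-C\le\Jo\le[-\gamma]U_R+[-2/5].\label{out}
\end{gather}
\end{lemma}
\begin{proof}
Let $U=(U_G,U_{P^+},U_{Q^+})$, and let $U^*$ be the vector that satisfies Kirchhoff's law for the current conductances and the current values at the adjacent nodes. Then \eqref{node} reads
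\[
\omega\frac d{dt}(\Theta U)=-L(U-U^*),
\]
where $\Theta$ is diagonal and $L$ is symmetric, and both are positive definite. By (B1), all masses are Lipschitz in time uniformly in $\omega$. Hence $\Theta^{\pm1}$, $L^{\pm1}$ and $U^*$ are bounded and Lipschitz, and $U$ is bounded, with constants $C'$ independent of $\omega$. For $\xi=U-U^*$ we obtain
\[
\frac\omega2\frac d{dt}(\xi\cdot\Theta\xi)\le-\xi\cdot L\xi+C'\omega|\xi|.
\]
Either $\xi=O(\omega)$ initially, or $\xi$ is bounded on $(-\infty,t_+]$. In both cases $|L\xi|\le C'\omega$, which proves the first claim.

Together with \eqref{emit}, this gives in turn $J_{Q^+P^+}\le C$, $J_{P^+G}\le C$ and $J_{GR}\le C$. Dividing by the conductances \eqref{cond} gives \eqref{lev}. Finally $\Jo\le\kappa_{GP^+}U_G$ gives \eqref{out}.
\end{proof}

\begin{lemma}[Closed gate]\label{wait}
During stage $j-1$, cell $j$ satisfies $\mr=o(1)$ and $|\Jo|\le[-0.07]$.
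\end{lemma}
\begin{proof}
Here $\mz\le5$ and $\my\le1$, so $\pZ\le21/32$. Lemma \ref{kirch} at $G$ gives $J_{GR}\le C-\kappa_{ZG}U_G$. We insert $U_G=U_R+J_{GR}/\kappa_{GR}$ and use $\vt e^{-\pZ/\vt}\le\kappa_{ZG}\le2\kappa_{GR}$. This gives $J_{GR}\le C-\vt h/3$, where $h=U_Re^{-\pZ/\vt}$. Since $\dot\pZ\ge-C$,
\[
\dot h\le Ch/\vt+e^{(1-\pZ)/\vt}(C-\vt h/3).
\]
At time $s_{j-1}$ we have $h\le1$, by (B1) in the preceding stage or by the initial state. Therefore $h\le C/\vt$, that is, $U_R\le[\pZ]$. So $\mr=o(1)$, and \eqref{out} gives $\Jo\le[21/64-2/5]$. In the other direction, $-\Jo\le\kappa_{GP^+}c_{P^+}\le[-2/5]$ by (B1).
\end{proof}

\begin{lemma}[Open gate]\label{open}
Suppose that at some time a cell satisfies $\mr\ge\frac1{20}$, $\pZ\ge1.1$ and $\max\{\gamma,\pY^+\}\le1-\eta/20$. Then $\dot\pY^+\ge[\eta/20]$ at that time. For the truncated cell the condition on $\pZ$ is not needed.
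\end{lemma}
\begin{proof}
Along the path $R,G,P^+,Q^+,Y^+$, the function $U$ drops by at least $[1]$, and each conductance is at least $[-1+\eta/20]$. So one of the four fluxes along the path is at least $[\eta/20]$. Each of them is at most $\Jo+C$, by Lemma \ref{kirch}, \eqref{emit} and $J_{GZ}\le[1-\pZ]=o(1)$. Hence $\Jo\ge[\eta/20]$. The same two facts give $\dot\my^++\dot\mz^+\ge\Jo/\lambda-C$, and $128\dot\pY^+=4(\dot\my^++\dot\mz^+)+\dot\my^+$.
\end{proof}

\subsection{The Active Cells}
\begin{prop}\label{life}
At time $t_+$, conditions {\rm(B0)} and {\rm(B2)--(B4)} hold strictly. If $k<\infty$ and $\mz_{k+1}(t_+)=5$, then the inequalities in {\rm(B4)} also hold strictly for $j=k$.
\end{prop}
\begin{proof}
For the truncated cell, $\mr+n_G+W$ is constant, so $|\mr-1|\le50\lambda+o(1)$. Now fix a full cell $j\le k$ and follow it for $s_j\le t\le t_+$. If one of the times defined below is not reached, the argument simply stops at $t_+$.

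\textbf{Step 1. Upper bounds for $\mz$ and $\pY$.} By (B3), (B4) and \eqref{YZ}, $\gamma^-\le1+\eta/2$. So \eqref{lev} gives $U_P,U_Q\le[1+\eta/2]$ and $U_G\le[1]$. When $\pZ\ge1+\eta$, the inflows $\kappa_{PZ}U_P$ and $\kappa_{ZG}U_G$ are therefore $o(1)$, and $\pZ\ge\pY$. The fluxes from $Z$ to $P$, $G$ and $Y$ are then $\pZ\mz$, $\pZ\mz$ and $8(\pZ-\pY)\mz$, up to $o(1)$. Since $10\pZ-8\pY=\mz$,
\be
\dot\mz=-\mz^2+o(1),\qquad J_{ZG}=\pZ\mz+o(1)\qquad\text{whenever }\pZ\ge1+\eta.\label{ric}
\ee
As $\pZ\ge\mz/8$ and $\mz(s_j)=5$, it follows that $\mz\le9$.

If $\pY\ge1+3\eta/4$, then $\pZ\ge1.1$, $\my\ge17$ and $\kappa_{QY}U_Q=o(1)$. In that case $\dot\mz<0$ and $\dot\my\le\mz^2-24\my+o(1)<0$. Since $\pY(s_j)\le25/128$, we conclude that $\pY\le1+3\eta/4$.

\textbf{Step 2. The node $Y$ fills.} Let $\tau=4\eta/\lambda^2$. We claim that $\gamma^-\le1-\eta$ for $t\ge s_j+\tau$. For the truncated cell $\gamma^-=2/5$. Otherwise \eqref{ric} applies to cell $j-1$ by (B4). In the present units it gives $\mz^-\le4+\eta-8\lambda^2(t-s_j)$, and the claim follows from \eqref{YZ}. Lemma \ref{open}, applied to cell $j-1$, now shows that
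\be
\pY\ge1-\eta/20\qquad\text{for }t\ge t_0:=s_j+2\tau.\label{Ylow}
\ee
By \eqref{emit}, $\mz(t_0)\ge5-C\eta\ge4.9$. By \eqref{Ylow} and $\mz\ge3$, \eqref{ric} holds for all $t\ge t_0$.

\textbf{Step 3. The reservoir fills and the gate opens.} Let $t_1<t_2$ be the times after $t_0$ at which $\mz=4+\eta/2$ and $\mz=4-10\eta$. Since $\frac d{dt}\mz^{-1}=1+o(1)$,
\[
t_1-t_0\ge0.04,\qquad t_2-t_1\le C\eta,\qquad t_2-s_j\le1/6 .
\]
We use the balance
\be
\frac d{dt}(\mr+n_G+W)=J_{ZG}.\label{bal}
\ee
The sum on the left is $o(1)$ at time $s_j$, by Lemma \ref{wait} and (B1), or by the initial state. By \eqref{emit} it is at most $C\eta$ up to time $t_0$. After $t_0$ we have $0<J_{ZG}\le19$, and $J_{ZG}\ge4$ on $[t_0,t_1]$. By (B0), $t_+-s_j\le1/3$. Consequently $\mr<10$ at all times, and
\[
\mr\ge0.16-50\lambda-o(1)>\tfrac1{20}\qquad\text{for }t\ge t_1.
\]
For $t\ge t_2$, \eqref{YZ} gives $\gamma\le1-\eta/10$. On $[t_2,t_2+\eta]$ we also have $\pZ\ge1.1$. During stage $j$ we have $0\le\pY^+\le25/128$, so Lemma \ref{open} shows that stage $j$ cannot last until $t_2+\eta$. This proves (B0) strictly. The later stages last at most $\lambda^2$ in total, so $\mz>3.5$ and $\pZ>1.14$ on $[t_0,t_+]$. All of (B3) is now strict.

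\textbf{Step 4. The next cell fills in the right order.} On $[t_0,t_1]$, \eqref{YZ} and \eqref{Ylow} give $\gamma\ge1+\eta/200$. So $\dot W=\Jo\le o(1)$ there, by \eqref{out}. With the bound from \eqref{bal} up to time $t_0$, this yields
\[
\my^++\mz^+\le W/\lambda\le C\eta\qquad\text{on }[s_j,t_1].
\]
Hence $\mz^+$ can reach $5$ only after $t_1$. By Step 3, all inequalities of (B4) are strict for cell $j$ after $t_1$.

It remains to prove (B2). In stage $j$ we have $\pZ^+\le21/32<3/4$. By \eqref{cond}, \eqref{emit} and Lemma \ref{kirch} at $Q^+$,
\[
\dot\my^+\le C+[-3/4]\,U_{P^+},\qquad\dot\mz^+\ge[-21/32]\,U_{P^+}-C.
\]
Thus $\dot\my^+\le C+e^{-1/(12\vt)}\dot\mz^+$. The part of stage $j$ after $t_1$ has length at most $C\eta$. Integrating over it gives $\my^+\le C\eta$. The integral of $\my^++\mz^+$ over the stage is therefore at most $C\eta<\lambda^2$. Finally $\mr^+=o(1)$ by Lemma \ref{wait}.
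\end{proof}

\subsection{The Dormant Cells}
\begin{prop}\label{tail}
Let $\bar a_j$ be the bound in {\rm(B1)} at time $t_+$. Then $c_v\le2\lambda^{1/10}\bar a_j$ in cell $j$ for all $t\le t_+$.
\end{prop}
\begin{proof}
For $j\le k+1$, \eqref{lev} gives $c_v\le[3/2]$, which is $o(1)M$. Let $j\ge k+2$ and write $\bar a=\bar a_j$. At all times $c_v\le\bar a$ in the cell and $c_{P^+}\le\lambda^{-1/10}\bar a$. The potentials in the cell are $O(\alpha)$, so $\beta=\vt(1+o(1))$ on its edges. If $j\ge k+3$, the same holds in cell $j-1$, and $c_{G^-}\le\lambda^{1/10}\bar a$. If $j=k+2$, then $\bar a=\alpha$, and $|\Ji|\le[-0.07]$ by Lemma \ref{wait} in stage $k$ and by (B1) before it. In both cases
\[
|v|\dot c_v=\vt{\sum_w}'g_{vw}(c_w-c_v)+o(1)\vt\bar a,
\]
where the sum is over the five edges $PZ$, $ZY$, $YQ$, $ZG$, $GR$. The cell either starts empty or is bounded on $(-\infty,t_+]$.

We have $|\dot c_Y|+|\dot c_Z|\le C\vt\bar a$, and the other four volumes are $o(1)$. The maximum principle, applied to $c_P-c_Z$, to the pair $(c_G-c_Z,c_R-c_Z)$ and to $c_Q-c_Y$, shows that these differences are $o(1)\bar a$. Then $\frac d{dt}(c_Z-c_Y)=-16\vt(c_Z-c_Y)+o(1)\vt\bar a$, so this difference is $o(1)\bar a$ too. If $N$ is the total mass of the cell, it follows that
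\[
c_v=N/2+o(1)\bar a\qquad\text{for all six nodes}.
\]
For $j\ge k+3$ we obtain
\[
\dot N=\Ji-\Jo\le\frac{\vt e^{-2/(5\vt)}}\lambda\Big(\big(\lambda^{1/10}+\lambda^{9/10}+o(1)\big)\bar a-\frac N2\Big),
\]
and the claim follows. For $j=k+2$, (B1) gives $N\le3\lambda^{1.9}\alpha$ up to time $s_k$. Afterwards $\dot N\le[-0.07]$ for a time at most $\lambda^{-4}$, which adds only $o(1)\alpha$.
\end{proof}

\begin{rem}\label{linear}
For $j\ge k+3$ the proof is linear in $c$. It uses only \eqref{node}, the bounds on $c_v/\bar a$, and $\phi_v=O(\alpha)$. It does not use \eqref{npot}.
\end{rem}

\section{From the Domain to the Network}\label{thin}
In this section we consider a bounded solution that satisfies \eqref{data}, and (B) and (P) up to a time $t_+$ in stage $k$. The numbers $\bar a_j$ are those of stage $k$. Constants $C$ may depend on $\lambda,\eta,\vt,\omega$, but not on $\delta,j,k$. Statements about cell $j$ are in its own units, and $\|\cdot\|_j$ is the norm of $L^2(\hat\Omega_j)$ in these units. By (P) and (B0), in the units of any cell $j$,
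\be
b\le C\delta\ \text{ on }\hat\Omega_j,\qquad\int_I\|\tu\|_{L^4}^4\,dt\le\delta^8\Big(1+\sum_{i>j}\lambda^{i-j}\Big)\le2\delta^8\quad\text{if }|I|\le1.\label{small}
\ee

For values $\psi_v$ at the nodes, let $\hat\psi$ equal $\psi_v$ on the cube $v$ and be affine along each tube. On a film, let $\hat\psi$ be a Lipschitz extension that is independent of $x_3$. Then $|\hat\psi|+|\na\hat\psi|\le C\max|\psi_v|$ in each cell.

\subsection{Poincar\'e Inequalities and the Potential}
\begin{lemma}\label{poin}
If $\sigma=\sigma(\delta)$ is small enough, the following hold in cell $j$ for $f\in H^1(\Omega)$. For each cube $v$ and each mouth $m_v$ on it,
\be
\|f-f_v\|_{L^2(v)}+\|f-f_v\|_{L^4(\pa v)}+\delta^{-1/4}\|f-f_v\|_{L^2(m_v)}\le C\|\na f\|_j.\label{p1}
\ee
If $T$ is the part of the cell outside the cubes and $vw$ is an edge, then
\be
\int_Tf^2\le C\Big(\delta\sum_vf_v^2+\|\na f\|_j^2\Big),\qquad\delta g_{vw}(f_v-f_w)^2\le3\|\na f\|_j^2.\label{p2}
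\ee
If $f=0$ on $\Gamma$, then $|f_v|\le C\|\na f\|_j$ for grounded $v$, and $|f_v|\le C\delta^{-1/2}\|\na f\|_j$ for all $v$.
\end{lemma}
\begin{proof}
The Poincar\'e and trace inequalities in the cube, with H\"older's inequality on the mouth, give \eqref{p1}. In particular the mean of $f$ over $m_v$ differs from $f_v$ by at most $C\delta^{-1/4}\|\na f\|_j$. Integration along a tube gives the second inequality of \eqref{p2}, and the first one for the tubes.

The part of the film outside the cubes and tubes is bounded laterally by a rim of area $O(\sigma)$. Integration in $x_1$ bounds $\int f^2$ over this part by $C\int_{\rm rim}f^2+C\|\na f\|_j^2$. The rim lies on the boundary of the union $\mathcal U$ of the cubes and tubes of the cell, which does not depend on $\sigma$. The $L^4$ trace inequality in $\mathcal U$ gives $\int_{\rm rim}f^2\le C(\delta)\sigma^{1/2}\|f\|_{H^1(\mathcal U)}^2$. We choose $\sigma$ so that $C(\delta)\sigma^{1/2}\le\delta$. The last assertion follows from \eqref{p1} and \eqref{p2}.
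\end{proof}

\begin{lemma}\label{pot}
Let $\hat\phi$ be the extension of the network potential. In every cell $j$ and at all times,
\be
c\le C\bar a_j\ \text{ on }\Omega_j,\qquad\|\na(\phi-\hat\phi)\|_j\le C\delta^{3/4},\qquad\|\na\phi\|_j\le C\delta^{1/2}.\label{phi}
\ee
\end{lemma}
\begin{proof}
\textbf{Step 1. Maximum principle.} Here we use the original units of \eqref{ceq}. Let $\mu_0$ bound $c$ on $\Omega_j$ at time zero, and on $S_j\cup S_{j+1}$ at all times. Put $\mu=\mu_0\exp\int_0^t\|b\|_{L^\infty}$ and $f=(c-\mu)_+\mathbf 1_{\Omega_j}$. Then $f\in H^1(\Omega)$ vanishes on $\Gamma$, so
\[
\int c\na\phi\cdot\na f=\delta\int(c-b)\Big(\frac{f^2}2+\mu f\Big)\ge-\delta\|b\|_{L^\infty}\int\Big(\frac{f^2}2+\mu f\Big).
\]
Testing \eqref{ceq} with $f$ and using Gr\"onwall's inequality gives $f=0$. By (P) and (B0), $\int_0^{t_+}\|b\|_{L^\infty}\le1$. The first bound now follows from (B1) and \eqref{data}.

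\textbf{Step 2. The residual.} Let $e=\phi-\hat\phi$, and let $f\in H^1$ vanish on $\Gamma$. Then
\[
\int\na e\cdot\na f=\delta\int(c-b)f-\int\na\hat\phi\cdot\na f.
\]
We evaluate the right side cell by cell with Lemma \ref{poin}. Up to errors $C\delta^{3/4}\|\na f\|_j$, a cube contributes $\delta n_vf_v$, a tube contributes $-\delta g_{vw}(\phi_v-\phi_w)(f_v-f_w)$, and the film contributes nothing. The coefficient of $f_v$ vanishes at floating nodes by \eqref{npot}. At grounded nodes, $\delta|f_v|\le C\delta\|\na f\|_j$. We sum over the cells in the original units. If $f$ vanishes before the port of cell $j$, the result is
\be
\Big|\int\na e\cdot\na f\Big|\le C\delta^{3/4}\lambda^{j/2}\|\na f\|_{L^2(\Omega)}.\label{res}
\ee
For unrestricted $f$ the same bound holds with $j=-1$.

\textbf{Step 3. Localization.} Let $E_j$ be the integral of $|\na e|^2$ over the cells $i\ge j$, in the original units. By \eqref{res}, $E_{-1}\le C\delta^{3/2}$. In the port of cell $j$, let $s$ be the distance to $P^+$ in the units of cell $j$. Let $\chi=2\log s/\log\delta$ for $\sqrt\delta\le s\le1$, with $\chi=1$ beyond this segment and $\chi=0$ before it. Since $P^+$ is grounded, Hardy's inequality and Lemma \ref{poin} give
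\[
\int_{\{s\ge\sqrt\delta\}}\frac{e^2}{s^2}\le C\int_{\rm port}|\na e|^2+C\delta^{-1/2}\int_{\{s=0\}}e^2\le C\int_{{\rm port}\,\cup P^+}|\na e|^2 .
\]
So $\int e^2|\na\chi|^2\le C|\log\delta|^{-2}E_j$ in the original units. We use \eqref{res} with $f=\chi^2e$ in the identity $\int|\na(\chi e)|^2=\int\na e\cdot\na(\chi^2e)+\int e^2|\na\chi|^2$, and obtain
\[
E_{j+1}\le C\delta^{3/2}\lambda^j+C|\log\delta|^{-2}E_j .
\]
For small $\delta$ this gives $E_j\le C\delta^{3/2}\lambda^j$, which is the second bound. The third follows because $\na\hat\phi$ is bounded and supported on a set of volume $O(\delta)$.
\end{proof}

\subsection{Bounds on the Electrodes}
\begin{lemma}\label{face}
We have $|\na\phi|\le C\delta^{3/4}$ on $S_j$. There is an absolute constant $C_0\ge1$ such that
\[
a_j(t)\le C_0\max_{v\text{ in cell }j}\ \sup_{t-1\le s\le t,\ s\ge0}c_v(s)+C\delta\bar a_j .
\]
\end{lemma}
\begin{proof}
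Consider a grounded cube of side $\ell$. Its points within $\ell/8$ of $S_j$ stay away from the mouths and the film. There we reflect $\phi$ oddly across the top face and evenly across the other faces. On the cube $\hat\phi=0$, so $\|\phi\|_{H^1}\le C\delta^{3/4}$, while $|\D\phi|\le C\delta$. The interior gradient estimate gives $|\na\phi|\le C\delta^{3/4}$ within $\ell/16$ of $S_j$.

Rescale the cube to side $1$, and measure time in multiples of $\delta\ell^2/\vt$. Then \eqref{ceq} takes the form treated in Lemma \ref{moser}. For small $\delta$ both drifts have norm at most $1$, by the gradient bound and \eqref{small}. That lemma therefore applies with an absolute constant. If the time interval reaches zero, we also use $c(0)\le2c_v(0)+C\delta\bar a_j$ on the cube.
\end{proof}

We require $4C_0\lambda^{1/10}\le1$.

\subsection{Propagation of the Bounds}
\begin{prop}\label{prop}
If $\delta$ is small enough, independently of $k$ and of the solution, then {\rm(B)} holds strictly at $t_+$. If $t_+=s_{k+1}$, then the conditions {\rm(B)} of stage $k+1$ also hold strictly at $t_+$.
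\end{prop}
\begin{proof}
At $t_+=s_{k+1}$, all conditions of the new stage are automatically strict, except for (B4) with $j=k$. So if the proposition fails, there are $\delta_n\to0$, solutions, stages $k_n$ and cells $j_n$ for which this condition, or a condition of stage $k_n$, is not strict. We use the units of cell $j_n$, relabel the cells relative to it, and translate time so that $t_+$ is fixed. Along a subsequence, each of $j_n$ and $k_n-j_n$ is constant or tends to $\pm\infty$. We may also assume that the initial time converges, possibly to $-\infty$.

\textbf{Step 1. Compactness.} Let $f=c/\bar a_{j_n}$. By Lemma \ref{pot}, $f$ is bounded on any fixed set of cells. Test \eqref{ceq} with $\chi^2f$, where $\chi$ equals $1$ on finitely many consecutive cells and falls affinely to zero along two ports. By \eqref{small} and \eqref{phi},
\be
\int_I\|\na f\|_j^2\,dt\le C\delta\label{ener}
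\ee
for each fixed cell and unit time interval $I$. For fixed nodal values $\psi_v$ with finite support,
\be
\frac d{dt}\int f\hat\psi=-\frac1\delta\int(\vt\na f+f\na\phi-f\tu)\cdot\na\hat\psi.\label{weak}
\ee
The right side is bounded in $L^2(I)$, and the tubes and films have vanishing volume. So along a subsequence all $f_v$ converge locally uniformly in time, and so do the $\phi_v$.

\textbf{Step 2. The flux in a tube.} In \eqref{weak}, the contributions of the films, of $\tu$, and of $\na(\phi-\hat\phi)$ tend to zero. This follows from $\sigma\le\delta^2$, \eqref{small}, \eqref{phi} and \eqref{ener}. Let $\bar f(s,t)$ be the mean of $f$ over the cross section of the tube $vw$ at distance $s$ from $v$. By \eqref{ener} and \eqref{p1}, $\bar f$ converges weakly in $L^2_tH^1_s$ along a subsequence, and the end values of the limit are the limits of $f_v$ and $f_w$.

In \eqref{weak} we may replace $\hat\psi$ by a function of $s$ supported inside the tube, extended to the film as before. The left side then tends to zero in the sense of distributions. Hence, in the limit,
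\[
F=-\vt\pa_s\bar f+\bar f\,\frac{\phi_v-\phi_w}{\ell_{vw}}
\]
is independent of $s$. Solving this linear equation with the given end values yields
\[
\ell_{vw}F=\beta(\phi_v-\phi_w)f_v-\beta(\phi_w-\phi_v)f_w.
\]
The cross section has area $\delta g_{vw}\ell_{vw}$, so \eqref{weak} shows that the limit solves \eqref{node}.

\textbf{Step 3. Contradiction.} Suppose first that $k_n-j_n$ is bounded below. Then $\bar a_{j_n}$ is eventually constant. By (B0) we may assume that the stage times converge, and (B) passes to the limit. The mass in cells beyond cell $i$ is $O(\lambda^i)$ uniformly in $n$, by \eqref{phi}. So we may also use \eqref{weak} with $\psi_v=1$ beyond a port and $\psi_v=0$ before it, which gives $\dot W=\Jo$. By \eqref{data}, the limit is admissible. Proposition \ref{life} then excludes a failure of any condition other than (B1).

For (B1), Proposition \ref{tail} shows that the limit satisfies $f_v\le2\lambda^{1/10}$ in the distinguished cell. If $k_n-j_n\to-\infty$, only (B1) is in question, and the same bound holds by Remark \ref{linear}. In both cases Lemma \ref{face} gives $\limsup a_{j_n}/\bar a_{j_n}\le1/2$, a contradiction.
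\end{proof}

\section{Finite Time Blow Up}\label{bu}
It remains to propagate (P). We keep the hypotheses and the conventions of Section \ref{thin}, and work in the original units of \eqref{ceq} unless stated otherwise. Constants $C_\delta$ may depend on all parameters, but not on $j$, $k$, $K$ or $\varepsilon_*$, where $\varepsilon_*$ is a bound for $\|b(0)\|_{L^\infty}+\|\tu(0)\|_V$.

\subsection{The Velocity}
\begin{prop}\label{vel}
If $K$ and $\varepsilon_*$ are small enough, then $\|A^{3/8}\tu\|_{L^2}\le C_\delta(K+\varepsilon_*)\lambda^{-k/4}$ in stage $k$.
\end{prop}
\begin{proof}
By \eqref{phi} and (P), in stage $k$,
\[
\|(c-b)\na\phi\|_{L^2}^2\le C\sum_j\big(\bar a_j^2\lambda^{-4j}+\lambda^{-\frac72\min\{j,k\}}\big)\lambda^j\le C\lambda^{-3k}.
\]
Let $\varrho(t)=\lambda^{2i}$ for $t\in[s_i,s_{i+1})$. By (B0), $2\varrho(s)\ge\varrho(t)+t-s$ for $s\le t$. Moreover,
\[
\int_0^\infty\big(x^{-3/8}(\varrho+x)^{-3/4}+x^{-7/8}(\varrho+x)^{-1/4}\big)\,dx=C\varrho^{-1/8}.
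\]
So by \eqref{duh}, the continuous function $X(t)=\sup_{s\le t}\varrho(s)^{1/8}\|A^{3/8}\tu(s)\|_{L^2}$ satisfies $X\le C_\delta(\varepsilon_*+K+X^2)$. Since $X(0)\le C_\delta\varepsilon_*$, the claim follows.
\end{proof}

\subsection{The Anions}
The cations attract the anions. However, the very large concentrations in the grounded cubes are screened by the electrodes, and only the chambers $Y,Z$ can concentrate anions appreciably. The next lemma makes this precise.

\begin{lemma}\label{form}
In stage $k$, let $\Lambda=28\lambda^{-2k}+(\my_{k+1}+\mz_{k+1})\lambda^{-2k-2}$. Then for bounded $f\in H^1(\Omega)$,
\[
\int_\Omega\na\phi\cdot\na f^2\le\delta\Lambda\|f\|_{L^2}^2+\vt^2\|\na f\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
Green's formula gives
\be
\int_\Omega\na\phi\cdot\na h=\delta\int_\Omega(c-b)h+\int_\Gamma h\,\pa_n\phi\label{green}
\ee
for bounded $h\in H^1$. The point $x_*$ has zero capacity, and the last integral converges by Lemma \ref{face}. Let $\Gamma_v$ be the top of a grounded cube $v$. Take $h=\hat\psi$, where $\psi$ is the indicator of $v$. Since $\phi_w\ge0$, \eqref{small} and \eqref{phi} give, in the units of the cell,
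\[
\delta n_v+\int_{\Gamma_v}\pa_n\phi\le C\delta^{5/4}.
\]
Now take $h=f^2$ in \eqref{green}, drop the term with $b$, and replace $f$ by $f_v$ on each cube and on each $\Gamma_v$. By Lemma \ref{poin} and $|\pa_n\phi|\le C\delta^{3/4}$, the error in cell $j$ is at most $C\delta^{1/4}(\delta\sum_vf_v^2+\|\na f\|_j^2)$. Put $\mathcal H=\sum_j\lambda^j\sum_{v\text{ in cell }j}f_v^2$. For small $\delta$ we obtain
\be
\int_\Omega\na\phi\cdot\na f^2\le\delta\sum_{v\text{ floating}}n_vf_v^2+e^{-1/\vt}\big(\delta\mathcal H+\|\na f\|_{L^2}^2\big).\label{form1}
\ee
In the rest of the proof, $C$ depends only on $\lambda$. The mass of $G$ in cell $j$ is at most $\lambda^je^{-1/\vt}$. For $j\ge k+2$, Young's inequality gives
\[
\bar a_j\le\lambda^{2(j-k)}+C\alpha^{20}=\lambda^{2(j-k)}+Ce^{-1/\vt}.
\]
For $v=Y,Z$ in cell $j$ we have $\lambda^{3j}f_v^2\le\int_vf^2$. Therefore
\be
\sum_{v\text{ floating}}n_vf_v^2\le(\Lambda-1)\|f\|_{L^2}^2+Ce^{-1/\vt}\mathcal H.\label{form2}
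\ee
Finally, write each $f_v$ as the value at the node $Z$ of cell $0$ plus a sum of differences along edges other than $PQ$. In cell $j$ these edges have weights at least $\lambda^je^{-2/(5\vt)}$. Young's convolution inequality and \eqref{p2} give the Hardy inequality
\[
\delta\mathcal H\le Ce^{2/(5\vt)}\|\na f\|_{L^2}^2+C\delta\|f\|_{L^2}^2 .
\]
Inserting this in \eqref{form1} and \eqref{form2} proves the lemma.
\end{proof}

We require $\lambda\le e^{-16d_iq_i}$ and $q_i\vt\le2$ for all $i\ge2$.

\begin{prop}\label{anion}
In stage $k$, $b\le C_\delta\varepsilon_*\lambda^{-\frac74\min\{j,k\}}$ on $\Omega_j$ for all $j$.
\end{prop}
\begin{proof}
Testing \eqref{beq} with $b_i$ and using Lemma \ref{form} gives $\frac d{dt}\|b_i\|_{L^2}^2\le d_iq_i\Lambda\|b_i\|_{L^2}^2$. By (B0) and (B2), the integral of $\Lambda$ over a stage is at most $8$. So $\|b_i\|_{L^2}^2\le C_\delta\varepsilon_*^2\lambda^{-k/2}$ in stage $k$. By (B0), on any time interval $I$ of length at most $\lambda^{2j}$,
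\be
\int_I\|b_i\|_{L^2}^2\,dt\le C_\delta\varepsilon_*^2\sum_{l\ge j}\lambda^{3l/2}\le C_\delta\varepsilon_*^2\lambda^{3j/2}.\label{bL2}
\ee
We apply Lemma \ref{moser} on $\Omega_j\subset\hat\Omega_j$ in the units of cell $j$, for $j<k$, and on $\Omega_{\ge k}\subset\Omega_{\ge k-1}$ in the units of cell $k$. Up to similarity there are only finitely many such configurations. In each of them the velocity is bounded in $L^4_{t,x}$ by \eqref{small}. The field $\na\phi$ is bounded in $L^\infty_tL^p_x$ by Lemma \ref{ell}, \eqref{phi} and (P). For the last configuration we use here that $c\le C\lambda^{-(j-k)/10}$ on $\Omega_j$ for $j\ge k-2$, in the units of cell $k$, which is square integrable. By \eqref{bL2}, the resulting bound is $C_\delta\varepsilon_*(\lambda^{-5j}\lambda^{3j/2})^{1/2}=C_\delta\varepsilon_*\lambda^{-7j/4}$, with $j=k$ in the last case.
\end{proof}

\subsection{Proof of Blow Up}
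\begin{thm}\label{main}
Let $m\ge1$, $z_1>0>z_2,\dots,z_m$, and $D_1,\dots,D_m,\epsilon,\nu>0$. There are a bounded domain $\Omega\subset\mathbb R^3$, a point $x_*\in\pa\Omega$, a set $\Gamma\subset\pa\Omega$, a function $0\le c_1^*\in C_c^\infty(\Omega)$ and numbers $K_0,\varepsilon_0>0$ with the following properties.
\begin{enumerate}
\item $\bar\Omega$ is a bi-Lipschitz image of a closed ball. Away from $x_*$ it is locally a Lipschitz polyhedron, and $\Gamma$ is a union of square faces.
\item Let $0\le K\le K_0$, and let $0\le c_i(0)\in C(\bar\Omega)$ and $u(0)\in V$ satisfy
\[
\|c_1(0)-c_1^*\|_{L^\infty}+\sum_{i\ge2}\|c_i(0)\|_{L^\infty}+\|u(0)\|_V\le\varepsilon_0 .
\]
Then the bounded solution of NPNS or NPS with boundary conditions \eqref{bl}, \eqref{mix} has a finite maximal time $T_*$, and
\[
\lim_{t\uparrow T_*}\|c_1(t)\|_{L^{3/2}(\Omega)}=\infty,\qquad\sup_{x\in\Omega,\ t<T_*}|x-x_*|^2\sum_{i=1}^mc_i(x,t)<\infty .
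\]
\end{enumerate}
\end{thm}
\begin{proof}
Fix the parameters as above, and put $c_1^*=\epsilon\delta c_*/(\vt z_1^2)$. Property (1) was shown in Section \ref{prelim}. Choose $K_0$ and $\varepsilon_0$ so small that \eqref{data} holds, and that Propositions \ref{vel} and \ref{anion} give (P) with an additional factor $1/2$.

At time zero, (B) and (P) hold strictly. On a compact interval of existence we have $a_j\le\lambda^{2j}\|c\|_{L^\infty}$, so all but finitely many of the conditions (B1) hold with a factor $1/2$. The remaining conditions of a stage involve finitely many continuous functions of time. By Propositions \ref{prop}, \ref{vel} and \ref{anion}, none of them can be the first to become an equality, and they are strict at the start of each stage. So (B) and (P) hold in every stage, for as long as the solution exists.

Within a stage, $\|c\|_{L^2}$, $\|b\|_{L^2}$ and $\|A^{3/8}\tu\|_{L^2}$ are bounded, by \eqref{phi}, (P) and Proposition \ref{vel}. By Theorem \ref{local} the solution cannot cease to exist within a stage, and by (B0) each stage ends. Hence all $s_k$ are defined, and they increase to a limit $s_\infty\le\sum_k\lambda^{2k}/4$.

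In stage $k$, Jensen's inequality on the cubes $Z$ and (B3) give
\[
\int_\Omega c^{3/2}\ge\sum_{j=0}^k\mz_j^{3/2}\ge3^{3/2}(k+1).
\]
So $s_\infty$ is the maximal time, and $\|c(t)\|_{L^{3/2}}\to\infty$ as $t\uparrow s_\infty$. In the original time, $T_*=\vt s_\infty/(D_1\delta)$. Finally $c+b\le C\lambda^{-2j}$ on $\Omega_j$ by \eqref{phi} and (P), and $|x-x_*|\le C\lambda^j$ there. This gives the pointwise bound.
\end{proof}

\begin{rem}
For $m=1$, $K=0$ and $u(0)=0$, the theorem gives blow up for the scalar repulsive equation $\pa_tc=\div(\na c+c\na\Phi)$, $-\D\Phi=c$. For $m=2$ it applies to strictly positive data, for the same equations and blocking conditions that are shown in \cite{Lee} to be globally regular (for NPS) in smooth domains with a Robin condition on $\Phi$. Reversing all signs exchanges the roles of cations and anions.
\end{rem}

\appendix
\section{An Elliptic Estimate}
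\begin{lemma}\label{ell}
There are $p\in(3,4]$ and $C$, depending on $\Omega$ but not on $j$, with the following property. If $\phi\in H^1(\Omega)$ satisfies \eqref{mix} and $\D\phi\in L^2$, then in the units of cell $j$,
\begin{align}
\|\phi\|_{W^{1,p}(\Omega_j)}&\le C\big(\|\na\phi\|_{L^2(\hat\Omega_j)}+\|\D\phi\|_{L^2(\hat\Omega_j)}\big),\label{e1}\\
\|\na\phi\|_{L^p(\Omega_{\ge j})}&\le C\big(\|\na\phi\|_{L^2(\Omega_{\ge j-1})}+\|\D\phi\|_{L^2(\Omega_{\ge j-1})}\big).\label{e2}
\end{align}
In particular $\|\na\phi\|_{L^p(\Omega)}\le C\|\D\phi\|_{L^2(\Omega)}$.
\end{lemma}
\begin{proof}
Near a closed grounded face, reflection reduces \eqref{e1} to an interior estimate. Elsewhere we localize and use Zanger's theorem \cite{Z}: in a bounded Lipschitz graph domain in $\mathbb R^3$, for $p$ slightly larger than $3$, the Neumann problem with data in $(W^{1,p'})^*$ that annihilate constants is solvable in $W^{1,p}$, with the corresponding estimate. By self-similarity, only finitely many charts are needed.

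For \eqref{e2} we may take $j=0$. Let $m_i=\sup_{\Sigma_i}|\phi|$. On $\Omega_{\ge i}$ write $\phi=\phi_1+\phi_2$, where $\D\phi_1=\D\phi$, and $\phi_1$ satisfies \eqref{mix} and vanishes on $\Sigma_i$. Stampacchia's estimate and scaling give $|\phi_1|\le C\lambda^{i/2}\|\D\phi\|_{L^2(\Omega_{\ge0})}$. By comparison, $|\phi_2|\le m_ih$. Here $h$ is the harmonic function on $\Omega_{\ge i}$ that equals $1$ on $\Sigma_i$, vanishes on the top of the cube $R$ of cell $i$, and satisfies a Neumann condition elsewhere. The strong maximum principle gives $h\le\theta<1$ on $\Sigma_{i+1}$, and $\theta$ is independent of $i$. Thus
\[
m_{i+1}\le\theta m_i+C\lambda^{i/2}\|\D\phi\|_{L^2(\Omega_{\ge0})}.
\]
Since \eqref{e1} controls $m_0$, we get $\sup_{\Omega_{\ge i}}|\phi|\le C\lambda^{\kappa i}B$ for some $\kappa\in(0,1/2)$, where $B$ is the right side of \eqref{e2}. Caccioppoli's inequality and \eqref{e1} then give $\int_{\Omega_i}|\na\phi|^p\le CB^p\lambda^{i(3-p+\kappa p)}$. This is summable if $p$ is close enough to $3$.
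\end{proof}

\section{Local Boundedness}
\begin{lemma}\label{moser}
Let $\mathcal O$ be a bounded domain with $H^1(\mathcal O)\subset L^6(\mathcal O)$. Let $\mathcal O'\subset\mathcal O$ be the set of points within a distance $d>0$ of a set $S\subset\bar{\mathcal O}$. Suppose that $f\ge0$ is a continuous weak solution of
\[
\pa_tf+w\cdot\na f=\div(\na f+fE)\qquad\text{in }\mathcal O'\times I,\quad I=(t-1,t)\cap(0,\infty),
\]
with $\div w=0$. Suppose also that $w=0$ and that the flux vanishes on the part of $\pa\mathcal O$ within distance $d$ of $S$. If $p>3$, then
\[
\sup_Sf(t)\le C\big(\|f\|_{L^1(\mathcal O'\times I)}+\mathbf 1_{t<1}\sup_{\mathcal O'}f(0)\big),
\]
where $C$ depends only on $\mathcal O$, $d$, $p$, $\|w\|_{L^4(\mathcal O'\times I)}$ and $\|E\|_{L^\infty(I;L^p(\mathcal O'))}$.
\end{lemma}
\begin{proof}
We use Moser's iteration. Test with $\chi^2f^{2q-1}$, where $q\ge1$ and $\chi$ is a space-time cutoff. Since $\div w=0$, the term with $w$ is bounded by a multiple of $\|\na\chi\|_{L^\infty}\|w\|_{L^4}\|f^q\|^2_{L^{8/3}(\operatorname{supp}\chi)}$. Since $p>3$, the term with $E$ is absorbed by interpolation between $L^2$ and $H^1$, at a cost polynomial in $q$. The parabolic Sobolev inequality gives, for some fixed $N$,
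\[
\|\chi f^q\|_{L^{10/3}}\le Cq^N\big(1+\|\na_{x,t}\chi\|_{L^\infty}\big)\|f^q\|_{L^{8/3}(\operatorname{supp}\chi)}+C\mathbf 1_{t<1}\sup_{\mathcal O'}f(0)^q .
\]
As $10/3>8/3$, iteration bounds the supremum on a smaller cylinder by the $L^{8/3}$ norm on a larger one, with a constant polynomial in the inverse gap. Interpolation between $L^1$ and $L^\infty$, and a second iteration over the gaps, lower the exponent to $1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} E. Abdo, C. Ghazale, \textit{On a multispecies electrodiffusion model in higher-dimensional porous media}, arXiv:2609.14659.
\bibitem{BHN} P. Biler, W. Hebisch, T. Nadzieja, \textit{The Debye system: existence and large time behavior of solutions}, Nonlinear Anal. 23 (1994).
\bibitem{BFPR} D. Bothe, A. Fischer, M. Pierre, G. Rolland, \textit{Global existence for diffusion-electromigration systems in space dimension three and higher}, arXiv:1311.1652.
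\bibitem{BFS} D. Bothe, A. Fischer, J. Saal, \textit{Global well-posedness and stability of electrokinetic flows}, SIAM J. Math. Anal. 46 (2014).
\bibitem{CL} Y. S. Choi, R. Lui, \textit{Multi-dimensional electrochemistry model}, Arch. Ration. Mech. Anal. 130 (1995).
\bibitem{CI} P. Constantin, M. Ignatova, \textit{On the Nernst-Planck-Navier-Stokes system}, Arch. Ration. Mech. Anal. 232 (2019).
\bibitem{CILfar} P. Constantin, M. Ignatova, F.-N. Lee, \textit{Nernst-Planck-Navier-Stokes systems far from equilibrium}, arXiv:2008.10462.
\bibitem{CILnear} P. Constantin, M. Ignatova, F.-N. Lee, \textit{Nernst-Planck-Navier-Stokes systems near equilibrium}, arXiv:2008.10440.
\bibitem{Di} J. F. Dickson, \textit{On-chip high-voltage generation in MNOS integrated circuits using an improved voltage multiplier technique}, IEEE J. Solid-State Circuits 11 (1976).
\bibitem{DR} K. Disser, J. Rehberg, \textit{The 3D transient semiconductor equations with gradient-dependent and interfacial recombination}, arXiv:1805.01348.
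\bibitem{FS} A. Fischer, J. Saal, \textit{Global weak solutions in three space dimensions for electrokinetic flow processes}, J. Evol. Equ. 17 (2017).
\bibitem{GG86} H. Gajewski, K. Gr\"oger, \textit{On the basic equations for carrier transport in semiconductors}, J. Math. Anal. Appl. 113 (1986).
\bibitem{GG96} H. Gajewski, K. Gr\"oger, \textit{Reaction-diffusion processes of electrically charged species}, Math. Nachr. 177 (1996).
\bibitem{GH} A. Glitzky, R. H\"unlich, \textit{Global estimates and asymptotics for electro-reaction-diffusion systems in heterostructures}, Appl. Anal. 66 (1997).
\bibitem{Go} D. E. Goldman, \textit{Potential, impedance, and rectification in membranes}, J. Gen. Physiol. 27 (1943).
\bibitem{J} A. J\"ungel, \textit{A review on drift-diffusion equations for memristors: mathematical and numerical analysis}, arXiv:2612.01205.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \textit{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
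\bibitem{Lee} F.-N. Lee, \textit{Global regularity for Nernst-Planck-Navier-Stokes systems with mixed boundary conditions}, arXiv:2106.01569.
\bibitem{LW} W. Liu, B. Wang, \textit{Poisson-Nernst-Planck systems for narrow tubular-like membrane channels}, J. Dynam. Differential Equations 22 (2010).
\bibitem{SG} D. L. Scharfetter, H. K. Gummel, \textit{Large-signal analysis of a silicon Read diode oscillator}, IEEE Trans. Electron Devices 16 (1969).
\bibitem{Sohr} H. Sohr, \textit{The Navier-Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.
\bibitem{Tao} T. Tao, \textit{Finite time blowup for an averaged three-dimensional Navier-Stokes equation}, J. Amer. Math. Soc. 29 (2016).
\bibitem{Z} D. Z. Zanger, \textit{The inhomogeneous Neumann problem in Lipschitz domains}, Comm. Partial Differential Equations 25 (2000).
\end{thebibliography}
\end{document}
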